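\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rm}{\mathcal{R}_n}
\newcommand{\Ph}{\mathcal{P}(\G,h)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\gpu}{\widehat g_{PU}}
\newcommand{\gv}{\widehat g_{\mathrm{vote}}}

\title{The minimax excess risk of PU learning for every VC class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In positive-unlabeled learning (PU learning), each positive example is labeled with a probability that may depend on its covariates, and no negative example is labeled. Under Massart noise, the known upper and lower bounds on the excess risk differ by a logarithmic factor. We determine the minimax expected excess risk up to absolute constants, for every VC class with at least three elements and for all values of the sample size, the margin and the smallest labeling probability. The rate involves two combinatorial quantities, one for false positives and one for false negatives, on which missing labels act differently. It is attained by a majority vote of three empirical risk minimizers, which has no tuning parameter and needs the labeling probabilities only approximately. To our knowledge the characterization is also new for fully labeled data.
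\end{abstract}

\section{Introduction}

In many classification problems, one class can be confirmed and the other cannot. A diagnosis shows that a patient is ill and a crack shows that a part is weak, whereas the absence of either shows little. The training set then contains some labeled positive instances, and unlabeled instances from both classes. Learning a classifier from such data is called \emph{PU learning}. \citet{BD20} survey its methods and applications.

The probability that a positive instance receives a label is its \emph{propensity}. It is constant under the Selected Completely At Random (SCAR) assumption \citep{EN08}, and is a function of the covariates under the Selected At Random (SAR) assumption. In both cases the risk can be estimated without bias by reweighting the labeled instances \citep{PNS14,BRD19}.

For fully labeled data, optimal rates in terms of the VC dimension are known in the noiseless case \citep{HLW94,H16}, in the agnostic case \citep{MQZ26} and under Tsybakov noise \citep{HWX26}. Massart noise is different, because the VC dimension does not determine the rate. A logarithmic factor is necessary for some classes and absent for others \citep{MN06,GK06}. The finest analysis we know, that of \citet{ZH18}, gives matching bounds under a regularity condition on the class and for margins bounded away from $0$ and $1$.

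For PU data, \citet{MB25} give sample size bounds when the positive and unlabeled samples are drawn separately. We work in the one-sample setting of \citet{CKMP22}. They bounded the excess risk of the reweighted empirical risk minimizer under SAR and Massart noise, and proved a lower bound that matches up to a logarithm. They also asked whether such guarantees survive when the propensity is estimated, or is bounded below only with high probability.

This paper closes the logarithmic gap, separately for each class. We show that the minimax risk is determined by the number of ways in which the class can give few positive labels, or few negative labels, to a finite set of points. There is no regularity condition, and all margins and propensity levels are covered, including the transition to noiseless classification. The upper bound tolerates an inexact propensity, and a region where the propensity is arbitrarily small.

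Section~\ref{s:std} fixes notation and reviews the fully labeled case. Section~\ref{s:pu} describes the PU model and the estimators. Section~\ref{s:main} states the results and Section~\ref{s:conc} lists remaining questions. The proofs are in the appendices.

\section{Standard classification setting}\label{s:std}

\subsection{General setting}

Let $(X,Y)$ have distribution $\P$ on $\R^d\times\{0,1\}$. Write $\eta(x)=\P(Y=1\mid X=x)$ and $\mu(x)=|2\eta(x)-1|$, and let $g^*=\one_{\eta\ge1/2}$ be the Bayes classifier. The excess risk of a classifier $g$ is
\[
\ell(g,g^*)=\P(g(X)\ne Y)-\P(g^*(X)\ne Y)=\E\big[\mu(X)\one_{g(X)\ne g^*(X)}\big].
\]
Throughout, $\G$ is a class of at least three measurable classifiers, with VC dimension $V<\infty$. We make the usual separability assumption.
\begin{itemize}
\item[$(A_1)$] Every $g\in\G$ is the pointwise limit of a sequence from a fixed countable subclass of $\G$.
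\end{itemize}
For $h\in[0,1]$, let $\Ph$ be the set of distributions that satisfy the Massart noise assumption:
\begin{itemize}
\item[$(A_2)$] $g^*\in\G$, and $\mu(x)\ge h$ for all $x$.
\end{itemize}
We write $\log_+t=\log(t\vee1)$. The letter $C$ denotes absolute constants, and $\asymp$ denotes equality up to absolute constant factors.

\subsection{Risk bounds in standard classification}

Suppose that $n$ copies of $(X,Y)$ are observed and that $nh^2\ge V$. \citet{MN06} showed that the minimax excess risk over $\Ph$ lies, up to constants, between
\[
\frac{V}{nh}\qquad\text{and}\qquad\frac{V}{nh}\Big(1+\log\frac{nh^2}{V}\Big).
\]
For sufficiently rich classes they proved a lower bound that contains the logarithm, but it carries a factor $1-h$ and so degenerates as $h\to1$. The logarithm in the upper bound has been refined using Alexander's capacity \citep{GK06}, the star number \citep{HY15} and local empirical entropy \citep{ZH18}.

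At $h=1$ the rate is $V/n$ for every class. For some classes no estimator with values in $\G$ attains it \citep{BHMZ20}. Following an idea of \citet{S15}, \citet{AHLZ24} showed that a vote of three consistent classifiers attains it in expectation, and \citet{RZ26} proved the optimal deviation bound for that vote.

\section{PU learning context}\label{s:pu}

\subsection{Unbiased empirical risk minimization under SAR assumption}

We observe independent copies $(X_i,S_i)_{i\le n}$ of $(X,S)$, where the label $S\in\{0,1\}$ satisfies
\[
\P(S=1\mid X,Y)=Y\,e(X)
\]
for a propensity $e:\R^d\to(0,1]$. The learner uses a \emph{working propensity} $\tilde e:\R^d\to(0,\infty)$, which is deterministic or computed from independent data. Let $\gpu$ minimize over $\G$ the criterion
\begin{equation}\label{e:risk}
\frac1n\sum_{i=1}^n\Big[\frac{S_i}{\tilde e(X_i)}\big(1-2g(X_i)\big)+g(X_i)\Big],
\end{equation}
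with ties broken by any fixed measurable rule. Only the values of $\tilde e$ at labeled instances are used. When $\tilde e=e$, this is the unbiased empirical risk of \citet{BRD19}.

For $\tilde e=e\ge e_m>0$, the main theorem of \citet{CKMP22} states that
\begin{equation}\label{e:old}
\E\,\ell(\gpu,g^*)\le C\Big[\frac{V}{ne_mh}\Big(1+\log_+\frac{nh^2}{V}\Big)\wedge\sqrt{\frac{V}{ne_m}}\Big].
\end{equation}
For $V\ge2$ and $ne_m\ge V$, their minimax lower bound is the same expression without the logarithm.

\subsection{A vote of three minimizers}

For $n\ge3$, take three disjoint blocks of $\lfloor n/3\rfloor$ observations and compute the minimizer of \eqref{e:risk} on each. We denote by $\gv$ the pointwise majority of these three classifiers. It need not belong to $\G$.

\section{Main results}\label{s:main}

We first define the rate. We then state the upper bound, the matching lower bound, and some consequences.

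For a nonempty family $\B$ of subsets of $\R^d$ and reals $t,k\ge0$, let
\[
N_\B(t,k)=\max_{F\subset\R^d,\ |F|\le t}\big|\{B\cap F:\ B\in\B,\ |B\cap F|\le k\}\big|,
\qquad \Gamma_\B(t)=V+\log N_\B(t,V).
\]
Up to normalization, $N_\B$ is the \emph{shallow-cell complexity} of computational geometry \citep[see][]{M16}. We apply it to the two families
\[
\B_+=\big\{\{g=1\}:g\in\G\big\},\qquad \B_-=\big\{\{g=0\}:g\in\G\big\},
\]
and abbreviate $\Gamma_\pm=\Gamma_{\B_\pm}$. Thus $\Gamma_+$ counts labelings with at most $V$ ones, and $\Gamma_-$ counts labelings with at most $V$ zeros. Both lie between $V$ and $V(2+\log_+(t/V))$.

For $h\in[0,1]$ and $e_m\in(0,1]$, put
\[
m=n\,e_m\,h^2,\qquad L_+=1+\log\frac1{1-h},\qquad L_-=1+\log\frac1{1-e_mh},
\]
so that $1\le L_-\le L_+\le\infty$. With the convention $1/\infty=0$, the rate is
\begin{equation}\label{e:rate}
\Psi_n=
\begin{cases}
\dfrac{1}{n\,e_m\,h}\Big[V+\dfrac{\Gamma_+(m)}{L_+}+\dfrac{\Gamma_-(m)}{L_-}\Big]&\text{if } m\ge V,\\[3ex]
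\sqrt{\dfrac{V}{n\,e_m}}\wedge1&\text{if } m<V.
\end{cases}
\end{equation}

\subsection{An upper bound on the excess risk under SAR assumption}

Let $D$ be the set on which the propensity is small or badly approximated, and let $\Delta$ be its weight:
\[
D=\Big\{x:\ e(x)<e_m\ \text{ or }\ |\tilde e(x)-e(x)|>\frac h2\,e(x)\Big\},\qquad
\Delta=\E\Big[\Big(1+\frac{e(X)}{\tilde e(X)}\Big)\one_D(X)\Big].
\]
Under the assumptions of \eqref{e:old}, $\Delta=0$.

\begin{theorem}[Upper bound under SAR assumption]\label{t:up}
Assume $(A_1)$ and $(A_2)$. For all $n\ge3$, all $e$ and $\tilde e$, and all $e_m\in(0,1]$,
\begin{align}
\E\,\ell(\gv,g^*)&\le\kappa_1\,(\Psi_n+\Delta),\label{e:vote}\\
\E\,\ell(\gpu,g^*)&\le\kappa_1\Big(\Psi_n+\Delta+\frac{\Gamma_+(m)+\Gamma_-(m)}{n}\Big),\label{e:erm}
\end{align}
where $\kappa_1$ is an absolute constant.
\end{theorem}

\paragraph{Remarks.}
Suppose that $\Delta=0$ and $m\ge V$. Even with the worst-case values of $\Gamma_\pm$, Eq.~\eqref{e:erm} gives
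\[
\E\,\ell(\gpu,g^*)\le C\,\frac{V}{ne_mh}\Big(1+\log\frac{ne_mh^2}{V}\Big).
\]
This improves \eqref{e:old} for the same estimator, since $e_m$ now appears inside the logarithm. When $h<1$, the last term of \eqref{e:erm} is at most $e_mhL_+\Psi_n$. So $\gpu$ itself attains $\Psi_n$ whenever $e_mhL_+$ is bounded, for instance when $h\le1/2$. The vote cannot be dropped in general, by the result of \citet{BHMZ20} for $e_m=h=1$.

Neither estimator uses $h$, $e_m$ or $\Gamma_\pm$, so the bounds may be optimized over $e_m$. When $\tilde e=e$ we have $\Delta=2\P(e(X)<e_m)$. The propensity therefore needs to be bounded below only with high probability.

A relative error of $h/2$ on the propensity does not affect the rate. This tolerance cannot be doubled. Indeed, let $0<h<1$ and let $\tilde e\le1-h$ be constant. The pairs $(\eta,e)=\big(\frac{1+h}2,\frac{\tilde e}{1+h}\big)$ and $\big(\frac{1-h}2,\frac{\tilde e}{1-h}\big)$ both satisfy $|\tilde e-e|=he$. They give the same law to $S$ and opposite values to $g^*$.

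The proof is in Appendix~\ref{a:up}. We bound separately the false positives and the false negatives of the minimizer on its own training points. We then show that the vote carries this bound over to new points at an additional cost of order $V/n$.

\subsection{A lower bound on minimax risk}

For a propensity $e$ known to the learner, define
\[
\Rm(\G,h,e)=\inf_{\widehat g}\ \sup_{\P\in\Ph}\E\,\ell(\widehat g,g^*).
\]
The infimum is over all estimators based on $(X_i,S_i)_{i\le n}$, with values in $\G$ or not. We write $\Rm(\G,h,e_m)$ when the propensity is the constant $e_m$.

\begin{theorem}[Lower bound for every class]\label{t:low}
There is an absolute constant $\kappa_2>0$ such that, for all $n\ge1$, $h\in[0,1]$ and $e_m\in(0,1]$,
\[
\Rm(\G,h,e_m)\ge\kappa_2\,\Psi_n .
\]
Together with Theorem~\ref{t:up}, this gives, under $(A_1)$ and for $n\ge3$,
\[
\sup_{e\ge e_m}\Rm(\G,h,e)\ \asymp\ \Rm(\G,h,e_m)\ \asymp\ \Psi_n .
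\]
\end{theorem}

\paragraph{Remarks.}
Taking $e_m=1$, the minimax risk of standard classification under Massart noise is of order
\[
\frac1{nh}\Big[V+\frac{\Gamma_+(nh^2)+\Gamma_-(nh^2)}{1+\log\frac1{1-h}}\Big]
\]
for every class and every $h\in[\sqrt{V/n},1]$.

The proof is in Appendix~\ref{a:low}. The difficulty is that the labelings counted by $\Gamma_\pm$ may cluster at many different scales, so that Fano's inequality does not apply to them directly. Proposition~\ref{p:weights} constructs a distribution of $X$ under which a large subfamily is well spread.

The next statement evaluates the rate. Say that $\B$ \emph{has large stars} if there are arbitrarily large finite sets $F$ such that every singleton of $F$ equals $B\cap F$ for some $B\in\B$. This is a one-sided form of having infinite star number \citep{HY15,H24}.

\begin{corollary}[Explicit rates]\label{c:ex}
Assume $(A_1)$, $n\ge3$ and $m\ge V$.
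\begin{itemize}
\item[(a)] The largest value of $\Rm(\G,h,e_m)$ over classes of VC dimension $V$ is of order
\begin{equation}\label{e:worst}
\frac{V}{ne_mh}\Big(1+\frac{\log(ne_mh^2/V)}{L_-}\Big).
\end{equation}
The closed half-spaces of $\R^d$, $d\ge2$, have this rate.
\item[(b)] Let $d\ge2$. If the positive regions are the complements of closed axis-parallel boxes, the rate is \eqref{e:worst}. If they are the boxes themselves, it is \eqref{e:worst} with $L_+$ in place of $L_-$.
\item[(c)] Fix $\G$, $h>0$ and $e_m$, and let $n\to\infty$. The minimax risk is of order $(\log n)/n$ if $\B_+$ has large stars and $h<1$, or if $\B_-$ has large stars and $e_mh<1$. In all other cases it is of order $1/n$. In this item the constants depend on $\G$, $h$ and $e_m$.
\end{itemize}
\end{corollary}

By (a), neither bound of \citet{CKMP22} is the worst-case rate. In particular, the logarithm disappears for every class once $1-e_mh$ is smaller than a fixed positive power of $V/n$. Item (b) shows an asymmetry that fully labeled data do not have. For $h=1$ and $e_m\le1/2$, boxes are learned at rate $d/(ne_m)$, while their complements cost an additional factor of order $\log(ne_m/d)$.

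\section{Conclusion}\label{s:conc}

We have determined the minimax expected excess risk of PU learning under Massart noise, class by class and up to absolute constants. One estimator attains it in all regimes, and approximate knowledge of the propensity is enough.

Several questions remain. Our bounds are in expectation, and we have not studied the dependence on a confidence level. The lower bound concerns the least favorable propensity above $e_m$, and a given non-constant propensity may allow a better rate. When $e_mhL_+$ is large, we have not identified, class by class, the best rate for estimators with values in $\G$. Finally, the constants are not optimized, and we do not address the cost of minimizing \eqref{e:risk}.

\appendix

\section{Proof of Theorem~\ref{t:up}}\label{a:up}

We first bound two kinds of empirical processes with negative drift. We then control the errors of the minimizer on its training points, and finally pass to the risk. The combinatorial facts we need are Lemmas~\ref{l:reg} and~\ref{l:net}, proved in Appendix~\ref{a:ent}.

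\subsection{Empirical processes with negative drift}

Here $\B$ is a family of VC dimension at most $V$ whose indicators satisfy $(A_1)$, and $\Gamma=\Gamma_\B$. The $\varepsilon_i$ are independent uniform signs. The use of a quadratic offset in symmetrization follows \citet{LRS15} and \citet{ZH18}.

\begin{lemma}\label{l:offset}
For any points $x_1,\dots,x_k$ and reals $w_1,\dots,w_k$,
\[
\E\sup_{B\in\B}\sum_{i=1}^k(\varepsilon_iw_i-w_i^2)\one_B(x_i)\le C\,\Gamma\Big(\sum_{i=1}^kw_i^2\Big).
\]
\end{lemma}

\begin{proof}
Let $s=\sum_iw_i^2$, which we may assume positive, and $s(B)=\sum_iw_i^2\one_B(x_i)$. For $r\ge V$ put
\[
\Phi_r=0\vee\sup_{B:\,s(B)\le r}\sum_i\varepsilon_iw_i\one_B(x_i).
\]
Apply Lemma~\ref{l:net} with $Q=s(\cdot)/s$, $\rho=r/s$ and $\delta=u^2/s$, where $0<u\le\sqrt r$. Since $V/\rho\le s$, the vectors $(w_i\one_B(x_i))_i$ with $s(B)\le r$ have Euclidean entropy at most $C\,\Gamma(s)(1+\log(r/u^2))^2$ at radius $u$. Dudley's entropy integral then gives $\E\Phi_r\le C_0\sqrt{r\,\Gamma(s)}$, with $C_0\ge1$ absolute.

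Let $r_0=16C_0^2\,\Gamma(s)\ge V$, so that $\E\Phi_r\le r/4$ for $r\ge r_0$. The variable $\Phi_r$ is a convex and $\sqrt r$-Lipschitz function of the signs. Hence $\P(\Phi_r>\E\Phi_r+t)\le\exp(-t^2/(8r))$ \citep[Theorem~6.10]{BLM13}, and for $r\ge r_0$,
\[
\E(\Phi_r-r/2)_+\le\int_{r/4}^\infty\exp(-t^2/(8r))\,dt\le32\exp(-r/128).
\]
Group the sets $B$ according to the dyadic size of $s(B)$. The supremum in the statement is at most $\Phi_{r_0}+\sum_{j\ge1}(\Phi_{2^jr_0}-2^{j-1}r_0)_+$, which has expectation at most $r_0/4+C$.
\end{proof}

\begin{proposition}\label{p:drift}
Let $(X_i,Z_i)_{i\le k}$ be independent copies of $(X,Z)$, where $|Z|\le1/4$. Then
\[
\E\sup_{B\in\B}\Big\{\sum_{i=1}^kZ_i\one_B(X_i)-k\,\E\big[(Z+8Z^2)\one_B(X)\big]\Big\}\le C\,\Gamma(k\,\E Z^2).
\]
\end{proposition}

\begin{proof}
Let $W=Z+4Z^2$. Then $W^2\le4Z^2$, so $Z\le W-W^2$ and $Z+8Z^2\ge W+W^2$. Take an independent copy $(X_i',W_i')_{i\le k}$ of the sample. By Jensen's inequality the left side is at most
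\[
\E\sup_{B}\sum_i\Big[\big(W_i\one_B(X_i)-W_i'\one_B(X_i')\big)-W_i^2\one_B(X_i)-W_i'^2\one_B(X_i')\Big].
\]
Exchanging the $i$th observation with its copy changes the sign of the $i$th linear term and preserves the quadratic part. We may therefore multiply the linear terms by the signs $\varepsilon_i$. Splitting the supremum gives the bound
\[
2\,\E\sup_B\sum_i(\varepsilon_iW_i-W_i^2)\one_B(X_i)\le C\,\E\,\Gamma\Big(\sum_iW_i^2\Big),
\]
by Lemma~\ref{l:offset}. Since $\E\sum_iW_i^2\le4k\,\E Z^2$, Lemma~\ref{l:reg}(b) concludes.
\end{proof}

The next proposition treats rare noise. It produces the denominators $L_\pm$.

\begin{proposition}\label{p:rare}
Let $\beta_0=4^{-144}$. Let $x_1,\dots,x_k$ be points and $I_1,\dots,I_k$ independent Bernoulli variables with means at most $\beta\le\beta_0$. Then
\[
\E\sup_{B\in\B}\sum_{i=1}^k(9I_i-1)\one_B(x_i)\le C\Big(V+\frac{\Gamma(k)}{\log(1/\beta)}\Big).
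\]
\end{proposition}

\begin{proof}
We may assume $k\ge1$ and $\beta>0$. Write $s(B)=\sum_i\one_B(x_i)$ and $I(B)=\sum_iI_i\one_B(x_i)$. For $r\ge V$, let $E_r$ be the event that some $B\in\B$ satisfies $r/2<s(B)\le r$ and $9I(B)>s(B)$.

Apply Lemma~\ref{l:net} with $Q=s(\cdot)/k$, $\rho=r/k$ and $\delta=\rho/36$. It gives a deterministic family of at most $\exp(C_1\Gamma(k))$ sets. On $E_r$ we have $I(B)>r/18$, so some member $B'$ of this family satisfies $s(B')\le2r$ and $I(B')>r/36$. A union bound over $B'$ and over the subsets of its indices gives
\[
\P(E_r)\le\exp(C_1\Gamma(k))\,4^{r}\beta^{r/36}.
\]
Let $r_0=V+144\,C_1\Gamma(k)/\log(1/\beta)$. For $r\ge r_0$, each of the first two factors is at most $\beta^{-r/144}$. Hence $\P(E_r)\le\beta^{r/72}\le\exp(-r)$. The supremum in the statement is at most $8r_0(1+\sum_{j\ge1}2^j\one_{E_{2^jr_0}})$, which has expectation at most $Cr_0$.
\end{proof}

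\subsection{Errors of the minimizer on its training points}

If $ne_m<V$, then $\Psi_n=1$ and Theorem~\ref{t:up} is trivial. From now on $ne_m\ge V$, which implies $V\le n\Psi_n$.

\begin{proposition}\label{p:in}
Let $k\le n$ and let $\widehat g$ be the minimizer of \eqref{e:risk} computed on $k$ observations. Then
\[
\tau:=\E\sum_{i=1}^k\mu(X_i)\one_{\widehat g(X_i)\ne g^*(X_i)}\le C\,n\,(\Psi_n+\Delta).
\]
\end{proposition}

\begin{proof}
We (i) reduce to two processes with constant propensity, (ii) bound both with Proposition~\ref{p:drift}, and (iii)--(iv) sharpen these bounds when $L_+$ or $L_-$ is large.

\paragraph{(i)}
Let $\xi_i=2S_i/\tilde e(X_i)-1$. The classifier $\widehat g$ maximizes $\sum_i\xi_ig(X_i)$ over $\G$, and $g^*\in\G$. Therefore
\begin{equation}\label{e:basic}
\frac\tau6\le\E\sum_{i=1}^k\Big[\xi_i\,(\widehat g-g^*)(X_i)+\frac{\mu(X_i)}6\one_{\widehat g(X_i)\ne g^*(X_i)}\Big].
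\end{equation}
The indices with $X_i\in D$ contribute at most $k\,\E[(|\xi_1|+1/6)\one_D(X_1)]\le2n\Delta$.

We may realize the labels as $S_i=Y_i\one_{\omega_i\le e(X_i)}$, where the $\omega_i$ are independent, uniform on $[0,1]$ and independent of the $(X_i,Y_i)$. Put $T_i=\one_{\omega_i\le e_m}$ and $S_i'=T_iY_i$. When $X_i\notin D$, we have $\E[S_i'/e_m\mid X_i,S_i]=S_i/e(X_i)$, and so
\[
\E\Big[\frac{2S_i'}{(1+h/2)e_m}-1\,\Big|\,X_i,S_i\Big]\le\xi_i\le\E\Big[\frac{2S_i'}{(1-h/2)e_m}-1\,\Big|\,X_i,S_i\Big].
\]
Let $\Omega_y=\{g^*=y\}\setminus D$ for $y\in\{0,1\}$, and define
\begin{align*}
\zeta_i^+&=\Big(\frac{2S_i'}{(1-h/2)e_m}-1+\frac{\mu(X_i)}6\Big)\one_{\Omega_0}(X_i),\\
\zeta_i^-&=\Big(1-\frac{2S_i'}{(1+h/2)e_m}+\frac{\mu(X_i)}6\Big)\one_{\Omega_1}(X_i),
\qquad M_\pm=\sup_{B\in\B_\pm}\sum_{i=1}^k\zeta_i^\pm\one_B(X_i).
\end{align*}
An error on $\Omega_0$ means $\widehat g=1$, and an error on $\Omega_1$ means $\widehat g=0$. Since $\widehat g$ is a function of $(X_i,S_i)_{i\le k}$, Eq.~\eqref{e:basic} yields
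\[
\tau/6\le\E M_++\E M_-+2n\Delta .
\]
It remains to show that $\E M_\pm\le Cn\Psi_n$.

\paragraph{(ii)}
We have $2\eta=1-\mu$ on $\Omega_0$ and $2\eta=1+\mu$ on $\Omega_1$. On these respective sets, using $\mu\ge h$,
\[
\E[\zeta^\pm\mid X]=-\frac{\mu-h/2}{1\mp h/2}+\frac\mu6\le-\frac\mu3+\frac\mu6\le-\frac h6 .
\]
Moreover $|\zeta^\pm|\le4/e_m$, and $|\zeta^\pm|\le7/6$ when $S'=0$. As $\P(S'=1\mid X)\le e_m$, it follows that $\E[(\zeta^\pm)^2\mid X]\le18/e_m$.

Put $\bar h=h\vee\sqrt{V/(ne_m)}\le1$, $\lambda=e_m\bar h/864$ and $Z=\lambda\zeta^\pm$. Then
\[
|Z|\le\frac14,\qquad \E[Z+8Z^2\mid X]\le\frac{\lambda(\bar h-h)}6,\qquad k\,\E Z^2\le ne_m\bar h^2=m\vee V .
\]
Proposition~\ref{p:drift} gives
\begin{equation}\label{e:gen}
\E M_\pm\le\frac{n(\bar h-h)}6+C\,\frac{\Gamma_\pm(m\vee V)}{e_m\bar h}.
\end{equation}
If $m<V$, then $\Gamma_\pm(V)\le2V$ and $V/(e_m\bar h)=n\bar h=n\Psi_n$, so we are done.

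Assume now that $m\ge V$, so that $\bar h=h$. If $1-h>\beta_0$, then $L_+\le C$ and \eqref{e:gen} is the required bound for $M_+$. If $1-e_mh>\beta_0$, the same holds for $M_-$. Two cases remain.

\paragraph{(iii)}
Suppose that $1-h\le\beta_0$. We have $\E[T_i\mid X_i,S_i']\le S_i'+e_m$, because conditioning on $S_i'=0$ can only lower the probability that $T_i=1$. Hence, when $X_i\in\Omega_0$,
\[
\zeta_i^+\le\frac{8S_i'-e_m}{2e_m}\le\frac1{2e_m}\,\E\big[T_i(9Y_i-1)\mid X_i,S_i'\big].
\]
By Jensen's inequality,
\[
\E M_+\le\frac1{2e_m}\,\E\sup_{B\in\B_+}\ \sum_{i:\ T_i=1,\ X_i\in\Omega_0}(9Y_i-1)\one_B(X_i).
\]
Given $(X_i,T_i)_{i\le k}$, the $Y_i$ in this sum are independent with means at most $1-h$. The expected number of terms is at most $ne_m\le4m$. Proposition~\ref{p:rare} and Lemma~\ref{l:reg}(b) give
\[
\E M_+\le\frac C{e_m}\Big(V+\frac{\Gamma_+(m)}{L_+}\Big)\le Cn\Psi_n .
\]

\paragraph{(iv)}
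Suppose that $1-e_mh\le\beta_0$. When $X_i\in\Omega_1$,
\[
\zeta_i^-\le\frac76-\frac43S_i'\le\frac{9(1-S_i')-1}6,\qquad
\P(S_i'=0\mid X_i)\le1-\frac{e_m(1+h)}2\le1-e_mh .
\]
There are at most $n\le4m$ such indices. Proposition~\ref{p:rare}, applied given $(X_i)_{i\le k}$, and Lemma~\ref{l:reg}(b) give $\E M_-\le C(V+\Gamma_-(m)/L_-)\le Cn\Psi_n$.
\end{proof}

\subsection{Upper bounds on the risk}

Let $\nu(B)=\E[\mu(X)\one_B(X)]$, so that $\ell(g,g^*)=\nu(\{g\ne g^*\})$. Fix a measurable set $R$ and take $Z=-\mu(X)\one_R(X)/16$ in Proposition~\ref{p:drift}. Then $Z+8Z^2\le-\mu(X)\one_R(X)/32$ and $\E Z^2\le\nu(R)$. So every data-dependent $\widehat B\in\B$ satisfies
\begin{equation}\label{e:transfer}
k\,\E\,\nu(\widehat B\cap R)\le2\,\E\sum_{i=1}^k\mu(X_i)\one_{\widehat B\cap R}(X_i)+C\,\Gamma_\B\big(k\nu(R)\big).
\end{equation}

\subsubsection{The vote}

The level-set argument below adapts that of \citet{AHLZ24} to classifiers that make errors on their training points. Let $k=\lfloor n/3\rfloor$, let $\widehat g$ be the minimizer on one block, and let $p(x)=\P(\widehat g(x)\ne g^*(x))$. The vote differs from $g^*$ at $x$ only if two of three independent copies of $\widehat g$ do. With $v(t)=k\,\nu(\{p>t\})$, this gives
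\begin{equation}\label{e:layers}
k\,\E\,\ell(\gv,g^*)\le3k\int p^2\,d\nu=6\int_0^1t\,v(t)\,dt .
\end{equation}
Apply \eqref{e:transfer} with $R=\{p>t\}$ and $\widehat B=\{\widehat g\ne g^*\}$. The sets $\{g\ne g^*\}$, $g\in\G$, form a family of VC dimension $V$, and $k\,\E\,\nu(\widehat B\cap R)=k\int_Rp\,d\nu\ge t\,v(t)$. By Lemma~\ref{l:reg}(a),
\[
t\,v(t)\le2\tau+CV\big(2+\log_+(v(t)/V)\big).
\]
Put $y=v(t)/(V+\tau)$. Since $\log_+u\le4u^{1/4}$, we get $ty\le C(1+y^{1/4})$, and therefore $y\le Ct^{-4/3}$. The integral in \eqref{e:layers} is thus at most $C(V+\tau)$. Proposition~\ref{p:in}, together with $V\le n\Psi_n$ and $k\ge n/5$, proves \eqref{e:vote}.

\subsubsection{The single minimizer}

Take $k=n$. Apply \eqref{e:transfer} to $\{\gpu=1\}\in\B_+$ with $R=\{g^*=0\}$, and to $\{\gpu=0\}\in\B_-$ with $R=\{g^*=1\}$. Adding the two inequalities gives
\[
n\,\E\,\ell(\gpu,g^*)\le2\tau+C\big(\Gamma_+(n)+\Gamma_-(n)\big).
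\]
If $m\ge V$, Lemma~\ref{l:reg}(b) gives
\[
\Gamma_\pm(n)\le\Gamma_\pm(m)+V\Big(2+\log\frac1{e_mh^2}\Big)\le\Gamma_\pm(m)+\frac{4V}{e_mh}\le\Gamma_\pm(m)+4n\Psi_n .
\]
If $m<V$, Lemma~\ref{l:reg}(a) gives $\Gamma_\pm(n)\le C\sqrt{nV}\le Cn\Psi_n$. Proposition~\ref{p:in} now proves \eqref{e:erm}. \qed

\section{Proof of the minimax lower bound}\label{a:low}

In this appendix the propensity is the constant $e_m$. Given a probability $Q$ and $g\in\G$, consider the distribution with marginal $Q$ and regression function $\eta=(1+h(2g-1))/2$. For $h>0$ it belongs to $\Ph$ and its Bayes classifier is $g$. The excess risk of $\widehat g$ is $h\,Q(\widehat g\ne g)$. Given $X=x$, the label $S$ is Bernoulli with mean
\[
a=\frac{e_m(1-h)}2\ \text{ if }g(x)=0,\qquad b=\frac{e_m(1+h)}2\ \text{ if }g(x)=1 .
\]
We bound the minimax risk below by each term of \eqref{e:rate} in turn.

\subsection{The terms that depend only on $V$}

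This is the Assouad argument of \citet{MN06} and \citet{CKMP22}. We include it to cover arbitrary estimators and all parameter values.

Let $v=(V-1)\vee1\ge V/2$. There are points $x_0,\dots,x_v$ and classifiers $g_\sigma\in\G$, $\sigma\in\{0,1\}^v$, that agree at $x_0$ and satisfy $g_\sigma(x_i)=\sigma_i$ for $i\ge1$. For $V\ge2$, use a shattered set. For $V=1$, note that among three distinct classifiers, two are not complementary.

Use the construction above with the margin $\bar h=(h\vee\sqrt{V/(ne_m)})\wedge1$ in place of $h$. This is allowed because $\bar h\ge h$. Let $Q$ give mass $p=1/(8(m\vee V))$ to each of $x_1,\dots,x_v$, and the rest to $x_0$. If $\sigma$ and $\sigma'$ differ in one coordinate, the squared Hellinger distance between the two laws of $(X,S)$ is
\[
\frac p2\Big[(\sqrt b-\sqrt a)^2+(\sqrt{1-a}-\sqrt{1-b})^2\Big]
\le\frac p2\Big[\frac{(b-a)^2}{a+b}+\frac{(b-a)^2}{2-a-b}\Big]\le p\,e_m\bar h^2\le\frac1{8n}.
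\]
The laws of the two samples are therefore at total variation distance at most $1/2$. For uniform $\sigma$, any estimator then misclassifies each $x_i$, $i\ge1$, with probability at least $1/4$. Hence
\begin{equation}\label{e:assouad}
\Rm(\G,h,e_m)\ge\frac{\bar h\,p\,v}4\ge\frac{\bar h\,V}{64\,(m\vee V)}.
\end{equation}
If $m<V$, the right side is $\Psi_n/64$ and Theorem~\ref{t:low} follows. If $m\ge V$, it is $V/(64\,ne_mh)$.

\subsection{Spreading a family of small sets}

For weights $w$ on a finite set, write $w(A)=\sum_{x\in A}w_x$. The random choice in step (iii) below is in the spirit of color-coding \citep{AYZ95}.

\begin{proposition}\label{p:weights}
Let $t\ge V$ and $|F|\le t$. Let $\F$ be a family of subsets of $F$, each with at most $V$ elements, and suppose that $H=\log|\F|\ge40V$. Then there are positive integers $(w_x)_{x\in F}$ and a nonempty subfamily $\F'\subset\F$ such that:
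\begin{itemize}
\item[(a)] $w(F)\le8t$, and $w(A)\le2V$ for all $A\in\F'$;
\item[(b)] for every $K\subset F$, at most $\exp(-H/8)\,|\F'|$ sets $A\in\F'$ satisfy $w(A\triangle K)\le V/4$.
\end{itemize}
\end{proposition}

\begin{proof}
We (i) share the information $H$ among the elements of each set, (ii) show that a fixed small set rarely captures much of it, (iii) choose common weights that reflect these shares for many sets at once, and (iv) conclude.

\paragraph{(i)}
Order $F$, and let $A$ be uniform on $\F$. Let $p_x=p_x(A)$ be the conditional probability that $x\in A$, given $A\cap\{y:y<x\}$. For $x\in A$ put $u_x(A)=\log(1/p_x)\ge0$. By the chain rule, every $A\in\F$ satisfies
\[
H=\sum_{x\in A}u_x(A)+\sum_{x\notin A}\log\frac1{1-p_x}.
\]
The second sum is nonnegative, and its expectation is
\[
\sum_x\E\Big[(1-p_x)\log\frac1{1-p_x}\Big]\le\sum_x\E\,p_x=\E|A|\le V .
\]
By Markov's inequality, the family
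\[
\F_0=\Big\{A\in\F:\ \frac H2\le\sum_{x\in A}u_x(A)\le H\Big\}
\]
contains at least half of $\F$.

\paragraph{(ii)}
Fix $K\subset F$. The variable $\exp\big(\sum_{x\in A\cap K}u_x(A)\big)$ is a product over $x\in K$. The factor at $x$ equals $1/p_x$ if $x\in A$, and $1$ otherwise. Its conditional mean given $A\cap\{y:y<x\}$ is at most $2$, so the product has mean at most $2^{|K|}$. By Markov's inequality,
\begin{equation}\label{e:capture}
\Big|\Big\{A\in\F:\sum_{x\in A\cap K}u_x(A)\ge\frac H4\Big\}\Big|\le2^{|K|}\exp(-H/4)\,|\F| .
\end{equation}

\paragraph{(iii)}
For $x\in A$, let $j_x(A)=1+\lfloor Vu_x(A)/H\rfloor$. Then
\[
\sum_{x\in A}j_x(A)\le2V\qquad\text{and}\qquad u_x(A)\le\frac HV\,j_x(A).
\]
Draw independent weights with $\P(w_x=j)=2^{-j}$ for $j\ge1$. Say that $w$ \emph{matches} $A$ if $w_x=j_x(A)$ for all $x\in A$. For fixed $A$ this has probability at least $4^{-V}$. Given a match, $w(F)$ has mean at most $2V+2t\le4t$, so $w(F)\le8t$ with conditional probability at least $1/2$.

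Averaging over $A\in\F_0$, we find weights with $w(F)\le8t$ that match at least $4^{-V}|\F_0|/2\ge4^{-V-1}|\F|$ members of $\F_0$. Let $\F'$ consist of these members. Then (a) holds.

\paragraph{(iv)}
Suppose that $A\in\F'$ and $w(A\triangle K)\le V/4$. The weights are at least $1$, so $|K|\le2V$. Moreover
\[
\sum_{x\in A\setminus K}u_x(A)\le\frac HV\,w(A\setminus K)\le\frac H4 .
\]
Since $A\in\F_0$, it is counted in \eqref{e:capture}. The number of such sets $A$ is therefore at most
\[
4^V\exp(-H/4)\,|\F|\le4^{2V+1}\exp(-H/4)\,|\F'|\le\exp(-H/8)\,|\F'| ,
\]
because $4^{2V+1}\le\exp(5V)$ and $H\ge40V$.
\end{proof}

\subsection{The terms $\Gamma_+$ and $\Gamma_-$}

Let $m\ge V$ and $\gamma=\Gamma_+(m)$. If $\gamma<100V$ or $L_+=\infty$, the term $\gamma/L_+$ is already accounted for by \eqref{e:assouad}. So assume that $\gamma\ge100V$ and $L_+<\infty$.

\paragraph{(i) A spread family.}
From $\gamma\le V+m\log2$ and $V\le\gamma/100$ we get $\gamma\le m$. Hence $t=mV/\gamma$ lies in $[V,m]$. Let $H=\log N_{\B_+}(t,V)$. By Lemma~\ref{l:reg}(b),
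\[
\gamma\ge H\ge\gamma-V\big(3+\log(\gamma/V)\big)\ge\gamma/2\ge50V .
\]
Choose a set $F$ and a family $\F$ of traces that attain $N_{\B_+}(t,V)$, and apply Proposition~\ref{p:weights}. Fix $x_0\in F$. Let $\F''\subset\F'$ be a subfamily of at least half the size whose members all contain $x_0$ or all omit it. By property (b), for each $K\subset F$ the proportion of $A\in\F''$ with $w(A\triangle K)\le V/4$ is at most $2\exp(-H/8)\le\exp(-H/10)$.

\paragraph{(ii) The distributions.}
Put $\theta=H/(640\,VmL_+)$. Then $\theta w(F)\le8t\theta=H/(80\gamma L_+)\le1$. Let $Q$ give mass $\theta w_x$ to each $x\in F$, and add the remaining mass to $x_0$. For $A\in\F''$, choose $g_A\in\G$ with $\{g_A=1\}\cap F=A$. Let $P_A$ be the law of $(X,S)$ associated with $Q$ and $g_A$.

Define a reference law $P_0$ as follows. Its marginal is $Q$. At $x_0$ the label has the law common to all the $P_A$, and elsewhere it is Bernoulli with mean $a$. This law need not belong to the model. By Lemma~\ref{l:kl},
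\[
\mathrm{KL}(P_A^{\otimes n},P_0^{\otimes n})\le n\,\theta\,w(A)\,\kl(b,a)\le16\,\theta\,VmL_+=\frac H{40}.
\]

\paragraph{(iii) Fano's inequality.}
Given an estimator $\widehat g$, let $\widehat K=\{\widehat g=1\}\cap F$. Draw $A$ uniformly from $\F''$ and consider the event $w(A\triangle\widehat K)\le V/4$. Let $q$ be its probability when the sample has law $P_A^{\otimes n}$. Let $q_0$ be its probability when the sample has law $P_0^{\otimes n}$ and is independent of $A$. Step (i) gives $q_0\le\exp(-H/10)$. By the data processing inequality,
\[
q\log\frac1{q_0}-\log2\le\kl(q,q_0)\le\frac H{40}.
\]
Since $H\ge50$, it follows that $q\le1/2$. The excess risk is at least $h\,\theta\,w(A\triangle\widehat K)$, so
\[
\Rm(\G,h,e_m)\ge\frac{h\,\theta\,V}8\ge\frac1{10240}\cdot\frac{\Gamma_+(m)}{n\,e_m\,h\,L_+}.
\]

For $\Gamma_-$, repeat the argument with $\B_-$, $L_-$, $\{g_A=0\}$ and $\{\widehat g=0\}$. The reference labels now have mean $b$ away from $x_0$, and $\kl(a,b)$ replaces $\kl(b,a)$. Lemma~\ref{l:kl} gives the same bound with $\Gamma_-(m)/L_-$. Averaging these two bounds and \eqref{e:assouad} proves Theorem~\ref{t:low}. \qed

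\section{Shallow traces and metric entropy}\label{a:ent}

Let $\B$ have VC dimension at most $V$, and write $N=N_\B$ and $\Gamma=\Gamma_\B$. The function $\Gamma$ is nondecreasing and at least $V$.

\begin{lemma}\label{l:reg}
\leavevmode
\begin{itemize}
\item[(a)] $\Gamma(t)\le V(2+\log_+(t/V))$.
\item[(b)] $\Gamma(t')\le\Gamma(t)+V(2+\log_+(t'/t))$ for $t>0$ and $t'\ge0$. Consequently, a random variable $M\ge0$ with $\E M\le4t$ satisfies $\E\,\Gamma(M)\le7\,\Gamma(t)$.
\item[(c)] $\log N(t,jV)\le j^2\,\Gamma(t)$ for every integer $j\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) This is the usual bound on the number of subsets with at most $V$ elements.

(b) We may assume $t'\ge t$. If $t<V$, use (a). Otherwise let $k=\lfloor t\rfloor\ge V$, and let $F$ have $k'$ elements with $k<k'\le t'$. A uniform $k$-subset $F'\subset F$ contains a given set of size at most $V$ with probability at least
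\[
\binom kV\Big/\binom{k'}V\ge\Big(\frac{k}{3k'}\Big)^V\ge\Big(\frac t{6t'}\Big)^V.
\]
Distinct traces on $F$ that are contained in $F'$ are distinct traces on $F'$. Hence $N(t',V)\le(6t'/t)^VN(t,V)$, and $\log6\le2$. The consequence follows from $\log_+u\le u$, and is trivial for $t=0$.

(c) Color the points of $F$ independently and uniformly with $j$ colors. A given trace of size at most $jV$ has at most $V$ points of each color with probability at least $j^{-jV}$. For any coloring, at most $N(t,V)^j$ traces have this property. Thus $N(t,jV)\le j^{jV}N(t,V)^j$.
\end{proof}

We use two published results. Both hold for any family of VC dimension at most $V$ and any finitely supported probability $Q$.
\begin{itemize}
\item \emph{One-inclusion prediction} \citep{HLW94}. For each $k\ge0$ there is a map from labeled samples $(x_i,\one_B(x_i))_{i\le k}$ to sets $\widehat B$ such that, for every $B$ in the family, $\E\,Q(\widehat B\triangle B)\le V/(k+1)$ when the $x_i$ are independent with law $Q$.
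\item \emph{Packing bound} \citep{H95}. For $0<\epsilon\le1$, a subfamily with pairwise distances $Q(B\triangle B')>\epsilon$ has at most $(30/\epsilon)^V$ members.
\end{itemize}
Step (i) of the next proof is a form of the shallow packing lemma \citep{DEG16,M16}. \citet{KZ20} used that lemma to bound local packing numbers by shallow-cell complexity.

\begin{lemma}\label{l:net}
Let $Q$ be a finitely supported probability and $0<\delta\le\rho$. There is a family $\mathcal N$ of sets with
\[
\log|\mathcal N|\le C\,\Gamma(V/\rho)\,\big(1+\log(\rho/\delta)\big)^2
\]
such that every $B\in\B$ with $Q(B)\le\rho$ satisfies $Q(B\triangle B')\le\delta$ for some $B'\in\mathcal N$.
\end{lemma}

\begin{proof}
\textbf{(i)} Let $\mathcal M$ be a maximal subfamily of $\{B\in\B:Q(B)\le\rho\}$ with pairwise distances greater than $\rho/2$. Every $B\in\B$ with $Q(B)\le\rho$ is within $\rho/2$ of a member of $\mathcal M$.

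Draw $k=\lfloor16V/\rho\rfloor$ independent points from $Q$. Call $B\in\mathcal M$ \emph{good} if it contains at most $64V$ of these points and its one-inclusion prediction satisfies $Q(\widehat B\triangle B)\le\rho/4$. By Markov's inequality, each condition fails with probability at most $1/4$. So for some sample, at least half of $\mathcal M$ is good. Two good sets with the same trace have the same prediction, hence are within $\rho/2$ of each other, hence are equal. Therefore $|\mathcal M|\le2N(16V/\rho,64V)$, and Lemma~\ref{l:reg} gives $|\mathcal M|\le\exp(C\,\Gamma(V/\rho))$.

\textbf{(ii)} We build families $\mathcal U_j$ with two properties:
\begin{itemize}
\item every $U\in\mathcal U_j$ satisfies $Q(U)\le2\rho(1-2^{-j})$;
\item every $B\in\B$ with $Q(B)\le\rho$ satisfies $Q(B\setminus U)\le2^{-j}\rho$ for some $U\in\mathcal U_j$.
\end{itemize}
Start from $\mathcal U_0=\{\emptyset\}$. For $U\in\mathcal U_j$, consider the family $\{B\setminus U:B\in\B\}$. Since $(B\setminus U)\cap F=B\cap(F\setminus U)$, its VC dimension and its function $N$ are at most those of $\B$. Apply (i) to it with radius $2^{-j}\rho$, and put in $\mathcal U_{j+1}$ the union of $U$ with each set obtained. Both properties are preserved.

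Let $J$ be the least integer with $2^{-J}\rho\le\delta/2$. By Lemma~\ref{l:reg}(b),
\[
\log|\mathcal U_J|\le C\sum_{j<J}\Gamma(2^jV/\rho)\le CJ^2\,\Gamma(V/\rho).
\]

\textbf{(iii)} For each $U\in\mathcal U_J$, apply the packing bound to $Q(\cdot\mid U)$ with $\epsilon=\delta/(4\rho)$. It gives at most $(120\rho/\delta)^V$ subsets of $U$ such that every $B\cap U$ is within $Q$-distance $\epsilon\,Q(U)\le\delta/2$ of one of them. If $Q(U)=0$, use the empty set alone. Let $\mathcal N$ consist of all these sets. The approximation property follows by choosing $U$ with $Q(B\setminus U)\le\delta/2$. The size bound follows from $J\le2+\log_2(\rho/\delta)$ and $V\le\Gamma(V/\rho)$.
\end{proof}

\section{Technical lemma and explicit rates}

Let $\kl(p,q)$ denote the Kullback--Leibler divergence between Bernoulli laws with means $p$ and $q$.

\begin{lemma}\label{l:kl}
For $a=e_m(1-h)/2$ and $b=e_m(1+h)/2$,
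\[
\kl(b,a)\le8\,e_mh^2L_+,\qquad\kl(a,b)\le8\,e_mh^2L_- .
\]
\end{lemma}

\begin{proof}
If $h\le1/2$, both $a(1-a)$ and $b(1-b)$ are at least $e_m/8$. The inequality $\kl(p,q)\le(p-q)^2/(q(1-q))$ then bounds both divergences by $8e_mh^2$.

Let $h>1/2$. First,
\[
\kl(b,a)\le b\log(b/a)\le e_mL_+\le4e_mh^2L_+ .
\]
Next put $u=e_mh=b-a$. We may assume $u<1$, and we have $1-b\ge(1-u)/2$. Using $(1-u)\log\frac1{1-u}\le u$,
\[
\kl(a,b)\le\log\frac{1-a}{1-b}\le\log\frac{1+u}{1-u}\le u+uL_-\le4e_mh^2L_- .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ex}]
By Theorem~\ref{t:low}, it suffices to estimate $\Gamma_\pm(m)$.

(a) The upper bound follows from Lemma~\ref{l:reg}(a) and $L_-\le L_+$. For the lower bound, fix a countably infinite set and take the classifiers that vanish on at most $V$ of its points and nowhere else. This class has VC dimension $V$, and $N_{\B_-}(m,V)\ge\binom{\lfloor m\rfloor}V\ge(m/(2V))^V$. Hence $\Gamma_-(m)\ge V\log(m/V)$.

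For half-spaces, $V=d+1$. Let $r=\lfloor d/2\rfloor\ge V/4$, and place $\lfloor m\rfloor$ points on the curve $s\mapsto(s,\dots,s^d)$. Choose any $r$ of them, with parameters $s_1,\dots,s_r$. For small $\epsilon>0$, the inequality $\prod_j(s-s_j)^2\ge\epsilon$ defines a half-space that omits exactly these points. Hence $N_{\B_-}(m,V)\ge\binom{\lfloor m\rfloor}r\ge(m/V)^r$.

(b) Let the positive regions be the boxes, so that $V=2d$. Let $r=\lfloor d/2\rfloor$ and $q=\lfloor m/r\rfloor\ge m/V$. For each of $r$ disjoint pairs of coordinates, take the $q$ points with entries $(i,q+1-i)$, $1\le i\le q$, in that pair and zero elsewhere. A box $\prod_j[0,t_j]$ can select exactly one arbitrary point from each group. Thus $N_{\B_+}(m,V)\ge q^r$ and $\Gamma_+(m)\asymp V(1+\log(m/V))$.

On a finite set $F$, the complement of a box is a union of $2d$ initial segments of $2d$ fixed orderings of $F$. Add these segments one at a time. The union is determined by the number of new points added at each step. Hence $N_{\B_-}(m,V)\le\binom{V+2d}{2d}\le4^V$ and $\Gamma_-(m)\asymp V$. Passing to complements exchanges $\Gamma_+$ and $\Gamma_-$.

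(c) If $\B$ has large stars, then $N_\B(t,V)\ge\lfloor t\rfloor$, so $\Gamma_\B(t)$ is of order $\log t$ by Lemma~\ref{l:reg}(a). Conversely, suppose that $N_\B(t,V)$ is unbounded. The sunflower lemma \citep{ER60} states that any family of more than $j!\,(k-1)^j$ sets of size $j$ contains $k$ sets whose pairwise intersections are all equal. So for every $k\ge2$ there are $k$ such traces of a common size at most $V$. Pick one point in each, outside the common intersection. On the resulting $k$ points every singleton is a trace, so $\B$ has large stars. Thus $\Gamma_\B$ is bounded when $\B$ does not have large stars. It remains to note that $L_+<\infty$ exactly when $h<1$, and $L_-<\infty$ exactly when $e_mh<1$.
\end{proof}

\end{document}
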